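\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\let\setminus=\smallsetminus
\let\vn=\varnothing

\begin{document}

\title[Openly disjoint cycles and girth]{Openly disjoint cycles and the girth of regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behzad, Chartrand, and Wall conjectured that an $r$-regular digraph of girth~$g$ has at least $r(g-1)+1$ vertices. This has been known for $r\le 5$ since 1987, and we prove it for $r\le 8$. The main step is to determine how many openly disjoint cycles are forced by connectivity and minimum degree: every strongly $k$-connected digraph whose in- and outdegrees are at least $d$ has a vertex on $\min(d,k+2)$ such cycles, and this is optimal for all $d\ge k\ge 1$. We also obtain the conjectures of Caccetta--H\"aggkvist and Ho\`ang--Reed for digraphs whose in- and outdegrees are at least $r$, where $r\le 6$.
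\end{abstract}

\maketitle

\section{Introduction}

In 1970, Behzad, Chartrand, and Wall~\cite{BCW} asked for the smallest order of a regular digraph with given degree and girth. They expected powers of cycles to be optimal.

\begin{conj}\label{con:BCW}
Every $r$-regular digraph of girth $g$ has at least $r(g-1)+1$ vertices.
\end{conj}

In 1978, Caccetta and H\"aggkvist~\cite{CH} conjectured that minimum outdegree $r$ is enough for this conclusion, and proved this for $r=2$. Hamidoune~\cite{H87} settled the case $r=3$, and Ho\`ang and Reed~\cite{HR} the cases $r=4$ and $r=5$. Shen~\cite{Shen} dealt with digraphs on at least $2r^2-3r+1$ vertices. As far as we know, the case $r=6$ has remained open even for regular digraphs.

One approach to these problems is to look for $r$ cycles that hardly overlap. Cycles $C_1,\dots,C_r$ form a \emph{cycle forest} if each $C_i$ has at most one vertex in common with $C_1\cup\dots\cup C_{i-1}$. In a digraph of girth $g$ they cover at least $r(g-1)+1$ vertices. Ho\`ang and Reed~\cite{HR} conjectured that minimum outdegree $r$ forces a cycle forest with $r$ cycles, which is known for $r\le 3$ by work of Thomassen~\cite{T2} and Welhan~\cite{W}. We study the simplest cycle forests.

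\begin{dfn}
Cycles through a vertex $v$ are \emph{openly disjoint} if any two of them have only $v$ in common. We write $c(D)$ for the largest number of openly disjoint cycles through a vertex of the digraph $D$.
\end{dfn}

By Menger's theorem every $k$-connected digraph satisfies $c(D)\ge k$. Large degrees alone achieve little, for Thomassen~\cite{T} found digraphs with arbitrarily large minimum degrees and $c(D)\le 2$. Mader~\cite{M} showed that $c(D)\ge r$ holds for all $r$-regular digraphs when $r\le 3$, but not when $r\ge 8$. Linear lower bounds for regular digraphs were obtained in~\cite{St,CWC}, and a conjecture of Mader on the number of vertices lying on many openly disjoint cycles was recently confirmed in~\cite{Four}. Our main result describes exactly what connectivity and minimum degree achieve together.

\begin{thm}\label{thm:main}
Let $d\ge k\ge 1$ and $r\ge 1$ be integers. All $k$-connected digraphs $D$ with minimum semidegree at least $d$ satisfy $c(D)\ge r$ if and only if
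\[
	r\le \min(d,k+2)\,.
\]
\end{thm}

For instance, every strongly connected digraph with minimum semidegree at least $3$ has three openly disjoint cycles, which extends Mader's theorem on $3$-regular digraphs. This case also bears on a problem of Aboulker et al.~\cite{A}, who asked whether large arc-connectivity forces a subdivision of any given digraph. Gishboliner, Steiner, and Szab\'o~\cite{GSS} showed that it does not force a subdivision of the bioriented star with four leaves, that is, four openly disjoint cycles. The star with three leaves was the only one left undecided, and by Theorem~\ref{thm:main} it is forced by arc-connectivity $3$.

The exact degree bound in Theorem~\ref{thm:main} leads to the following two results.

\begin{thm}\label{thm:forest}
For $r\le 6$, every digraph with minimum semidegree at least $r$ contains a cycle forest with $r$ cycles. In particular, if its girth is $g$, then it has at least $r(g-1)+1$ vertices.
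\end{thm}

\begin{thm}\label{thm:BCW}
Conjecture~\ref{con:BCW} holds for all $r\le 8$.
\end{thm}

We do not settle Conjecture~\ref{con:BCW} for any $r\ge 9$. Moreover, our proofs need the indegrees, so they give no new case of the conjectures that assume only a bound on the outdegrees.

\subsection*{Notation}
Digraphs are finite and nonempty. They may contain $2$-cycles, but neither loops nor parallel arcs. Paths and cycles are directed, and the \emph{girth} is the length of a shortest cycle. The \emph{minimum semidegree} is the smallest of all in- and outdegrees, and a digraph is \emph{$r$-regular} if all these degrees equal $r$. The \emph{reverse} of $D$ arises by reversing every arc, and $D[U]$ denotes the subdigraph induced by $U$.

A digraph is \emph{$k$-connected} if it has more than $k$ vertices and the deletion of fewer than $k$ vertices always leaves a strongly connected digraph. In particular, every digraph is $0$-connected.

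\section{Preliminary results}

Let $D=(V,E)$ be a digraph on $n$ vertices. For $A,B\subseteq V$ we put
\[
	\sigma(A,B)=n-|A|-|B|\,.
\]
If $A$ and $B$ are nonempty and no arc starts in $A$ and ends in $B$, we call $(A,B)$ a \emph{one-way pair} of \emph{order} $\sigma(A,B)$. Such a pair is a \emph{separation} if $A\cap B=\vn$, and a \emph{$v$-pair} if $A\cap B=\{v\}$. Every separation of a $k$-connected digraph has order at least $k$. If $(A,B)$ is a one-way pair of $D$, then $(B,A)$ is a one-way pair of its reverse.

\begin{lem}\label{lem:menger}
Let $k\ge 0$ and $v\in V$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:exist} If $v$ does not lie on $k+2$ openly disjoint cycles, then there is a $v$-pair of order at most $k$.
\item\label{it:nbr} If $D$ has minimum semidegree at least $k+2$ and $(A,B)$ is a $v$-pair of order at most $k$, then $v$ has an outneighbour in $A\setminus\{v\}$ and an inneighbour in $B\setminus\{v\}$.
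\end{enumerate}
\end{lem}

\begin{proof}
For~\ref{it:exist}, split $v$ into a source and a sink and apply Menger's theorem. We obtain a set $S\subseteq V\setminus\{v\}$ of size at most $k+1$ that meets every cycle through $v$. Let $A$ be the set of vertices reachable from $v$ in $D-S$, and let $B=(V\setminus(A\cup S))\cup\{v\}$. No arc goes from $A$ to $B\setminus\{v\}$, and an arc from $A$ to $v$ would close a cycle avoiding $S$. So $(A,B)$ is a $v$-pair of order $|S|-1\le k$.

In~\ref{it:nbr}, at most $k+1$ vertices lie outside $A\cup B$, while $v$ has no outneighbour in $B$ and no inneighbour in $A$.
\end{proof}

We shall uncross one-way pairs in the usual manner (see Frank and Jord\'an~\cite{FJ}).

\begin{fact}\label{f:uncross}
Let $(A,B)$ and $(A',B')$ be one-way pairs. Then no arc goes from $A\cap A'$ to $B\cup B'$ or from $A\cup A'$ to $B\cap B'$, and
\begin{equation}\label{eq:mod}
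	\sigma(A\cap A',B\cup B')+\sigma(A\cup A',B\cap B')=\sigma(A,B)+\sigma(A',B')\,.
\end{equation}
If $B\cap B'=\vn$, then
\begin{equation}\label{eq:size}
	|B'|=|A|-|A\cap A'|+\sigma(A,B)-\sigma(A\cap A',B\cup B')\,.
\end{equation}
\end{fact}

\begin{proof}
An arc of either kind would go from $A$ to $B$ or from $A'$ to $B'$. Both equations follow by expanding the definition of $\sigma$.
\end{proof}

We also quote five known results. The first serves to show that Theorem~\ref{thm:main} is sharp, and the others are needed only in Section~\ref{sec:girth}.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{k:T} \textup{(Thomassen~\cite{T})} For every $d$ there is a digraph $H$ with minimum outdegree at least $d$ and $c(H)\le 2$.
\item\label{k:W} \textup{(Welhan~\cite{W})} Every digraph with minimum outdegree at least $3$ contains a cycle forest with three cycles.
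\item\label{k:CH} \textup{(Hamidoune~\cite{H87}, Ho\`ang and Reed~\cite{HR})} For $s\in\{3,4\}$, every digraph with minimum outdegree at least $s$ and girth at least $g$ has at least $s(g-1)+1$ vertices.
\item\label{k:sum} \textup{(Aharoni, Berger, Chudnovsky, Guo, and Zerbib~\cite{ABCGZ})} A digraph whose outdegrees $d_1,\dots,d_m$ are all positive has girth at most $2\sum_{i=1}^m 1/(d_i+1)$.
\item\label{k:arcs} \textup{(Bermond, Germa, Heydemann, and Sotteau~\cite{BGHS})} For $m\ge g\ge 4$, a strongly connected digraph with $m$ vertices and girth at least $g$ has at most $\binom{m-g+3}{2}+g-3$ arcs.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

We start with the necessity of $r\le\min(d,k+2)$. The complete digraph on $d+1$ vertices shows that $r\le d$ is necessary. For the other bound we combine copies of Thomassen's digraph with copies of its reverse, following the pattern of the examples in~\cite{M,GSS}.

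Take $H$ as in Theorem~\ref{thm:known}\ref{k:T}. Let $V_1,\dots,V_6$ be disjoint sets such that $V_1$ and $V_4$ are independent sets of size $k$, while $V_2$ and $V_5$ carry copies of the reverse of $H$, and $V_3$ and $V_6$ carry copies of $H$. Add all arcs from $V_i$ to $V_{i+1}$, with indices taken modulo $6$. As $H$ has more than $d$ vertices, the resulting digraph $D$ has minimum semidegree at least $d$. Deleting fewer than $k$ vertices leaves all six classes nonempty, so $D$ is $k$-connected.

Now consider openly disjoint cycles through a vertex $v$. At most two of them stay in the class of $v$. Each of the others meets both $V_1$ and $V_4$, and one of these two sets does not contain $v$. Hence $c(D)\le k+2$.

For the sufficiency, the case $r=1$ is trivial. The remaining cases follow from the next statement, applied with $r-2$ in place of $k$.

\begin{prop}\label{prop:main}
For $k\ge 0$, every $k$-connected digraph $D$ with minimum semidegree at least $k+2$ satisfies $c(D)\ge k+2$.
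\end{prop}

The rest of this section proves Proposition~\ref{prop:main}. Suppose that $D$ is a counterexample, and note that its reverse is one as well. By Lemma~\ref{lem:menger}\ref{it:exist}, for every vertex $v$ there is a $v$-pair of order at most $k$.

Call a separation \emph{tight} if its order is $k$. Let $a$ be the minimum of $\min(|Y|,|Z|)$ over all tight separations $(Y,Z)$, where $a=\infty$ if there are none. This number does not change when $D$ is reversed. The first of our four claims extends Hamidoune's lemma on atoms~\cite{H77} to pairs whose sides may overlap.

\begin{clm}\label{clm:atom}
Let $(A,B)$ be a one-way pair of order at most $k$ with $|A|\le a$, and let $(Y,Z)$ be a tight separation with $A\cap Y\ne\vn$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{it:sep} If $(A,B)$ is a separation, then $A\subseteq Y$.
\item\label{it:vpair} If $(A,B)$ is a $v$-pair, then $v\in Y\cup Z$.
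\end{enumerate}
\end{clm}

\begin{proof}
If either assertion fails, then $A\not\subseteq Y$ and $A\cap B$ is disjoint from $Y\cup Z$. Thus $(A\cap Y,B\cup Z)$ is a separation. Since $|A\cap Y|<a$, its order is at least $k+1$, and~\eqref{eq:mod} gives $\sigma(A\cup Y,B\cap Z)\le k-1$. The sets $A\cup Y$ and $B\cap Z$ are disjoint as well, so the $k$-connectivity of $D$ implies $B\cap Z=\vn$. Now~\eqref{eq:size} yields
\[
	|Z|\le |A|-1+k-(k+1)<a\,,
\]
which contradicts the definition of $a$.
\end{proof}

An \emph{anchor} consists of a separation $(X,X')$ of order at most $k+1$ with $|X|<a$ and an arc $u\to w$ with $u\notin X$ and $w\in X$ such that
\begin{equation}\label{eq:anchor}
	\text{every tight separation $(Y,Z)$ with $X\cap Y\ne\vn$ satisfies $u\in Y$.}
\end{equation}
Its \emph{size} is $|X|$.

\begin{clm}
There is an anchor in $D$ or in its reverse.
\end{clm}

\begin{proof}
Suppose first that $a=\infty$. Take any vertex $u$ and a $u$-pair $(A,B)$ of order at most $k$. By Lemma~\ref{lem:menger}\ref{it:nbr} there is an arc $u\to w$ with $w\in A\setminus\{u\}$. This arc and the separation $(A\setminus\{u\},B)$ form an anchor, as~\eqref{eq:anchor} holds vacuously.

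If $a$ is finite then, after reversing $D$ if necessary, there is a tight separation $(A,B)$ with $|A|=a$. Each vertex of $A$ has at most $k$ outneighbours outside $A$, so there is an arc $u\to w$ inside $A$. Together with $(A\setminus\{u\},B)$ it forms an anchor, where~\eqref{eq:anchor} follows from Claim~\ref{clm:atom}\ref{it:sep}.
\end{proof}

Among all anchors in $D$ and in its reverse we choose one of minimum size. By symmetry we may assume that it is an anchor in $D$, and we denote its separation by $(X,X')$ and its arc by $u\to w$.

\begin{clm}\label{clm:inside}
There is no $w$-pair $(A,B)$ of order at most $k$ with $A\subseteq X$.
\end{clm}

\begin{proof}
Suppose that $(A,B)$ is such a pair. Then $(A\setminus\{w\},B)$ is a separation of order at most $k+1$, since Lemma~\ref{lem:menger}\ref{it:nbr} provides an arc $w\to w'$ with $w'\in A\setminus\{w\}$.

Let $(Y,Z)$ be a tight separation such that $Y$ meets $A\setminus\{w\}$. Then $Y$ meets $X$, so $u\in Y$ by~\eqref{eq:anchor}, and the arc $u\to w$ shows that $w\notin Z$. Since $|A|\le|X|<a$, Claim~\ref{clm:atom}\ref{it:vpair} gives $w\in Y$. Therefore $(A\setminus\{w\},B)$ and $w\to w'$ form an anchor of size less than $|X|$, which is impossible.
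\end{proof}

\begin{clm}\label{clm:small}
Every $w$-pair $(A,B)$ of order at most $k$ satisfies $|B|<|X|$.
\end{clm}

\begin{proof}
By Claim~\ref{clm:inside} the $w$-pair $(X\cap A,X'\cup B)$ has order at least $k+1$. Hence~\eqref{eq:mod} gives $\sigma(X\cup A,X'\cap B)\le k$. The sets $X\cup A$ and $X'\cap B$ are disjoint, because $w\notin X'$.

If $X'\cap B$ were nonempty, these two sets would form a tight separation, and~\eqref{eq:anchor} would give $u\in X\cup A$. But $u\notin X$ by definition, and $u\notin A$ because of the arc from $u$ to $w\in B$. Thus $X'\cap B=\vn$, and~\eqref{eq:size} yields
\[
	|B|\le |X|-1+(k+1)-(k+1)<|X|\,. \qedhere
\]
\end{proof}

Now fix a $w$-pair $(A,B)$ of order at most $k$. By Lemma~\ref{lem:menger}\ref{it:nbr} the vertex $w$ has an inneighbour $w'\in B\setminus\{w\}$. In the reverse of $D$ we have the arc $w\to w'$ and the separation $(B\setminus\{w\},A)$, whose order is at most $k+1$. Claim~\ref{clm:small} gives $|B|<|X|<a$, so by our minimal choice this arc and this separation must violate~\eqref{eq:anchor}. In terms of $D$, this means that there is a tight separation $(Y,Z)$ with
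\[
	B\cap Z\ne\vn \qquad\text{and}\qquad w\notin Z\,.
\]

Claim~\ref{clm:atom}\ref{it:vpair}, applied to the pairs $(B,A)$ and $(Z,Y)$ of the reverse of $D$, shows that $w\in Y$. Consequently, $(A\cap Y,B\cup Z)$ is a $w$-pair. Furthermore, $(A\cup Y,B\cap Z)$ is a separation and thus has order at least $k$. By~\eqref{eq:mod} the order of $(A\cap Y,B\cup Z)$ is therefore at most $k$. Since
\[
	|B\cup Z|\ge |Z|\ge a>|X|\,,
\]
this contradicts Claim~\ref{clm:small}. Proposition~\ref{prop:main} and Theorem~\ref{thm:main} are proved. \qed

\section{Proofs of Theorems~\ref{thm:forest} and~\ref{thm:BCW}}\label{sec:girth}

Both proofs rest on the following consequence of Proposition~\ref{prop:main}.

\begin{lem}\label{lem:dich}
If a digraph $D$ has minimum semidegree at least $r$ and $c(D)<r$, then it has a separation $(U,W)$ of some order $k\le r-3$. Both $D[U]$ and the reverse of $D[W]$ have minimum outdegree at least $r-k$.
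\end{lem}

\begin{proof}
Clearly $r\ge 2$, and by Proposition~\ref{prop:main} the digraph $D$ is not $(r-2)$-connected. As it has more than $r$ vertices, it has a separation $(U,W)$ of order $k\le r-3$. All arcs leaving $U$ end in one of the $k$ vertices outside $U\cup W$, and all arcs entering $W$ start in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Openly disjoint cycles form a cycle forest, so we may assume $c(D)<r$ and take $(U,W)$ from Lemma~\ref{lem:dich}. By Theorem~\ref{thm:known}\ref{k:W}, each of $D[U]$ and $D[W]$ contains a cycle forest with three cycles. Since $U$ and $W$ are disjoint, these six cycles form a cycle forest, and so do the first $r$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BCW}]
By Theorem~\ref{thm:forest} we may assume $r\in\{7,8\}$. Suppose that $D$ is an $r$-regular digraph of girth $g$ on $n\le r(g-1)$ vertices. Then $c(D)<r$, so Lemma~\ref{lem:dich} provides a separation $(U,W)$ of order $k\le r-3$. If $k\le r-4$, then Theorem~\ref{thm:known}\ref{k:CH} gives $|U|,|W|>4(g-1)$, whence $n>8(g-1)$. Thus $k=r-3$.

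Reversing $D$ if necessary, we may assume $|U|\le|W|$. Let $H$ be a strong component of $D[U]$ from which no arc leads to another vertex of $U$, and let $d_1,\dots,d_m$ be the outdegrees within $H$ of its $m$ vertices. The girth of $H$ is at least $g$, and
\begin{equation}\label{eq:upper}
	2m\le n-k\le r(g-2)+3\,.
\end{equation}
Every arc leaving $H$ ends in one of the $r-3$ vertices outside $U\cup W$, each of which has indegree $r$. Hence $3\le d_i\le r$ for all $i$, and
\begin{equation}\label{eq:def}
	\sum_{i=1}^m (r-d_i)\le r(r-3)\,.
\end{equation}
For every $i$ we have
\[
	\frac{r+1}{d_i+1}=1+\frac{r-d_i}{d_i+1}\le 1+\frac{r-d_i}{4}\,.
\]
So parts~\ref{k:CH} and~\ref{k:sum} of Theorem~\ref{thm:known}, together with~\eqref{eq:def}, yield
\begin{equation}\label{eq:lower}
	m\ge 3g-2 \qquad\text{and}\qquad m\ge \frac{(r+1)g}{2}-\frac{r(r-3)}{4}\,.
\end{equation}

For $r=7$, the inequalities~\eqref{eq:upper} and~\eqref{eq:lower} read
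\[
	\max(6g-4,\,8g-14)\le 2m\le 7g-11\,.
\]
They imply both $g\ge 7$ and $g\le 3$, a contradiction.

For $r=8$ they give, as $m$ is an integer,
\[
	\max\bigl(3g-2,\,\tfrac92 g-10\bigr)\le m\le 4g-7\,.
\]
The only solutions are $(g,m)=(5,13)$ and $(g,m)=(6,17)$. By~\eqref{eq:def} the digraph $H$ has at least $8m-40$ arcs, that is, at least $64$ in the first case and at least $96$ in the second. However, Theorem~\ref{thm:known}\ref{k:arcs} allows at most $\binom{11}{2}+2=57$ and $\binom{14}{2}+3=94$ arcs, respectively. So this case is impossible as well.
\end{proof}

\end{document}
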